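\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\LA}{L_{\bA^1}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

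\title{A short proof that $\bA^1$-localization kills profinite TC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Elmanto's theorem that profinitely completed topological cyclic homology has zero $\bA^1$-localization. The variable $t$ has a multiplicative norm in the homotopy fixed points of $\THH(\bZ[t])$ under every finite subgroup of the circle, and these norms force $0=1$. The argument uses no connectivity estimate and no property of the cyclotomic Frobenius. It kills the completions of $\TC^-$ and $\TP$ along the way.
\end{abstract}

\maketitle

\section{Introduction and outlook}

This note concerns the effect of $\bA^1$-localization on invariants built from topological Hochschild homology. Geller and Weibel \cite{GW} showed that it kills Hochschild homology, and the same is true of $\THH$: the variable $t$ is a path from $0$ to $1$, and a ring in which $0=1$ is zero. Topological cyclic homology is harder, because it is built from $\THH$ by an infinite limit while $\LA$ is a colimit. We give a new proof of the following result.

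\begin{thm*}[Elmanto \cite{Elm}]
For every animated ring $R$ we have $(\LA\TC^\wedge)(R)\simeq 0$. The map $\TC\to\TC_{\bQ}$ is an $\LA$-equivalence.
\end{thm*}

This is part of Theorem~\ref{thm:main}. The proof in \cite{Elm} first treats $\bF_p$, using the Bhatt--Morrow--Scholze filtration and crystalline cohomology. It then passes to $\bZ$ by means of the Dundas--Goodwillie--McCarthy theorem, truncating invariants and the continuity of $\TC$. Bouis \cite[\S6]{Bou} proves a filtered version modulo $p$, using syntomic cohomology.

The shortest route we know through the existing literature is to quote the result of Clausen, Mathew and Morrow that $\TC/p$ commutes with geometric realizations of connective cyclotomic spectra \cite[2.5--2.7]{CMM}. The deduction is then quick, but the exchange of limit and colimit has moved into the quoted result. That result rests on a connectivity bound for $\TC$, whose proof uses the tower of genuine fixed points $\TR^r$, a surjectivity property of its restriction maps, and the comparison between the classical and Nikolaus--Scholze definitions of $\TC$. None of this is needed below.

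Acyclicity statements for $\THH$, $\TC^-$, $\TP$ and $\TC$ also appear in the survey of Mukherjee and Nikolaus \cite[Example 7.22 ff.]{MN}; we have not compared their treatment of the last three with ours. A related theorem of Efimov \cite[Theorem 9.3]{Efi} corepresents $\TC$ of connective rings by the unit of the kernel of $\bA^1$-localization on localizing motives. Our contribution is the proof, and we claim no priority for the statements.

\subsection{Summary}
The property of being killed by $\LA$ does not pass to infinite products, but the property of having a path from $0$ to $1$ does. By taking norms, it also passes to homotopy fixed points under a finite group (Lemma~\ref{lem:norm}). Therefore $\LA$ kills
\[
P=\prod_{n\geq 1}(\THH^\wedge)^{hC_{n!}}.
\]
After profinite completion the circle may be replaced by the union of its finite subgroups (Lemma~\ref{lem:circle}), so $(\TC^-)^\wedge$ is the fiber of a map $P\to P$ and is killed as well. Finally, $\TP^\wedge$ is an algebra over $(\TC^-)^\wedge$, and $\TC^\wedge$ is the fiber of a map between the two.

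The ingredients are old. The argument that $0=1$ is that of \cite{GW}, in the form given in \cite{Elm}. The norm is the multiplicative transfer of Evens \cite{Eve} and Greenlees--May \cite{GM}. The norms of $t$ are modelled on the Teichm\"uller classes in $\TR$ of Hesselholt--Madsen \cite{HM}, and they play the role that $t^p$ plays for de Rham cohomology in \cite{Elm}. Approximating the circle by its finite subgroups is standard in the subject; see \cite{BHM} and \cite[\S II.4]{NS}. The point we add is that these norms, taken in a product with no compatibility between the factors, already prove the theorem.

\subsection{Outlook}
Proposition~\ref{prop:main} shows that the vanishing is a fact about commutative rings with a circle action. It therefore applies equally to theories with no cyclotomic structure, such as Hochschild homology over $\bZ$. We do not address the filtered refinements of \cite{Bou}.

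\subsection{Convention}
We work with $\infty$-categories. Animated rings are commutative, group actions are Borel actions, and $\map$ denotes the mapping spectrum. A \emph{ring functor} is a functor from animated rings to $\bE_\infty$-rings. Operations on functors are performed objectwise.

The profinite completion $X^\wedge\simeq\prod_pX^\wedge_p$ of a spectrum $X$ is the cofiber of $\map(\bQ,X)\to X$. Completion commutes with limits and is lax symmetric monoidal, compatibly with the map $X\to X^\wedge$. We have $\map(\bQ,X^\wedge)\simeq0$ and $X/p\simeq X^\wedge/p$.

\section{Topological Hochschild homology}

\subsection{Paths from $0$ to $1$}

\subsubsection{}\label{par:L}
For a functor $F$ from animated rings to spectra, the $\bA^1$-localization is
\[
(\LA F)(R)=\colim_{\Delta^{\mathrm{op}}}F(R[\Delta^\bullet]),
\]
where $R[\Delta^n]=R[t_0,\dots,t_n]/(\sum t_i-1)$. The functor $\LA$ is exact. It preserves ring functors and maps between them, since sifted colimits of $\bE_\infty$-rings are computed on underlying spectra \cite[Corollary 3.2.3.2]{HA}. We shall use repeatedly that a ring receiving a ring map from zero is zero.

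\subsubsection{}
A \emph{path} for a ring functor $E$ is an element $x\in\pi_0E(\bZ[t])$ such that
\[
x(0)=0\quad\text{and}\quad x(1)=1\qquad\text{in }\pi_0E(\bZ).
\]
Here $x(i)$ is the image of $x$ under the map induced by $t\mapsto i$. A map of ring functors carries paths to paths. Since $\pi_0$ commutes with products, \emph{any product of ring functors with paths has a path}, namely the tuple of the given ones.

\begin{lem}\label{lem:path}
If a ring functor $E$ has a path, then $\LA E\simeq0$.
\end{lem}

\begin{proof}
The face maps $\bZ[\Delta^1]=\bZ[t]\rightrightarrows\bZ$ are evaluation at $0$ and $1$. The ring map $E(\bZ)\to(\LA E)(\bZ)$ coequalizes the two induced maps, so it identifies $x(0)=0$ with $x(1)=1$. Hence $(\LA E)(\bZ)$ is zero, and it admits a ring map to $(\LA E)(R)$ for every $R$.
\end{proof}

\subsection{The trace invariants}

\subsubsection{}\label{par:input}
The main proof uses only the following three facts about these invariants, all from \cite{NS}.
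\begin{enumerate}
\item $\THH$ is a ring functor with an $S^1$-action, and there is a natural, non-equivariant, ring map $R\to\THH(R)$ \cite[\S IV.2]{NS}.
\item The canonical map from $\TC^-=\THH^{hS^1}$ to $\TP=\THH^{tS^1}$ is a map of ring functors \cite[Corollary I.4.3]{NS}.
\item There is a natural fiber sequence $\TC\to\TC^-\xrightarrow{\varphi-\can}\TP^\wedge$ \cite[Corollary 1.5]{NS}. This is the definition of $\TC$ used in \cite{Elm}.
\end{enumerate}
By (1), the image of $t$ under $\bZ[t]\to\THH(\bZ[t])$ is a path for $\THH$.

\section{Homotopy fixed points}

\subsection{Finite groups}
A path need not be invariant under a group action. For a finite group we can replace it by the product of its translates.

\begin{lem}\label{lem:norm}
Let $E$ be a ring functor with an action of a finite group $G$. If $E$ has a path, then so does $E^{hG}$.
\end{lem}

\begin{proof}
For a spectrum $X$, let $X^{\otimes G}$ be the tensor product of copies of $X$ indexed by $G$, with $G$ permuting the factors. Coproducts of $\bE_\infty$-rings are tensor products \cite[Proposition 3.2.4.7]{HA}, so on $\bE_\infty$-rings this construction is left adjoint to forgetting a $G$-action. For an $\bE_\infty$-ring $B$ with $G$-action, the counit is thus a natural equivariant ring map $\mu\colon B^{\otimes G}\to B$.

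View $b\in\pi_0B$ as a map of spectra $\bS\to B$. Its norm $N(b)\in\pi_0(B^{hG})$ is the class of the equivariant map
\[
\bS\simeq\bS^{\otimes G}\xrightarrow{\ b^{\otimes G}\ }B^{\otimes G}\xrightarrow{\ \mu\ }B,
\]
where $G$ acts trivially on $\bS$. The function $N$ commutes with equivariant ring maps, since $\mu$ is natural. If $b=0$, the composite factors through $0^{\otimes G}\simeq0$, so $N(0)=0$. If $b=1$, the composite is an equivariant ring map out of $\bS$, hence is the unit, so $N(1)=1$.

Now let $x$ be a path for $E$. Then $N(x)\in\pi_0(E(\bZ[t])^{hG})$ satisfies $N(x)(i)=N(x(i))=N(i)=i$ for $i=0,1$.
\end{proof}

\subsection{The circle}
Consider the chain of finite subgroups $C_{1!}\subset C_{2!}\subset\cdots\subset S^1$. We include the proof of the following standard fact.

\begin{lem}\label{lem:circle}
Let $X$ be a spectrum with $S^1$-action such that $\map(\bQ,X)\simeq0$. Then the restriction map $X^{hS^1}\to\lim_nX^{hC_{n!}}$ is an equivalence.
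\end{lem}

\begin{proof}
We have $X^{hH}\simeq\map(\Sigma^\infty_+(S^1/H),X)^{hS^1}$ for every closed subgroup $H$. So the restriction map is obtained by applying $\map(-,X)^{hS^1}$ to
\[
\colim_n\Sigma^\infty_+(S^1/C_{n!})\longrightarrow\bS.
\]
Let $K$ be the fiber of this map. Each $S^1/C_{n!}$ is a circle, and the $n$th transition map has degree $n+1$. The underlying spectrum of $K$ is therefore
\[
\colim\bigl(\Sigma\bS\xrightarrow{2}\Sigma\bS\xrightarrow{3}\Sigma\bS\xrightarrow{4}\cdots\bigr)\simeq\Sigma\bQ.
\]
Hence $\map(K,X)\simeq0$, and so $\map(K,X)^{hS^1}\simeq0$.
\end{proof}

\begin{prop}\label{prop:main}
Let $E$ be a ring functor with an $S^1$-action. If $E$ has a path, then $\LA\bigl((E^{hS^1})^\wedge\bigr)\simeq0$.
\end{prop}

\begin{proof}
The ring functor $E^\wedge$ inherits a path from $E$. By Lemma~\ref{lem:norm} each $(E^\wedge)^{hC_{n!}}$ has a path, and hence so does their product
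\[
P=\prod_{n\geq1}(E^\wedge)^{hC_{n!}}.
\]
Thus $\LA P\simeq0$ by Lemma~\ref{lem:path}. By Lemma~\ref{lem:circle},
\[
(E^{hS^1})^\wedge\simeq(E^\wedge)^{hS^1}\simeq\lim_n\,(E^\wedge)^{hC_{n!}}.
\]
This sequential limit is the fiber of $\mathrm{id}-\mathrm{res}\colon P\to P$, where $\mathrm{res}$ is given by the transition maps. The claim follows because $\LA$ is exact.
\end{proof}

\section{Profinite vanishing}

\subsection{Topological cyclic homology}

\begin{thm}\label{thm:main}
For every animated ring $R$,
\[
(\LA(\TC^-)^\wedge)(R)\simeq(\LA\TP^\wedge)(R)\simeq(\LA\TC^\wedge)(R)\simeq0.
\]
Moreover $\LA\TC$ takes rational values, and $\TC\to\TC_{\bQ}$ is an $\LA$-equivalence.
\end{thm}

\begin{proof}
Since $\THH$ has a path, Proposition~\ref{prop:main} gives $\LA(\TC^-)^\wedge\simeq0$. By \ref{par:input}(2), $\LA\TP^\wedge$ receives a ring map from $\LA(\TC^-)^\wedge$, so it is zero too. Completing \ref{par:input}(3) gives a fiber sequence
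\[
\TC^\wedge\longrightarrow(\TC^-)^\wedge\longrightarrow\TP^\wedge,
\]
and therefore $\LA\TC^\wedge\simeq0$.

For every prime $p$, exactness now gives $(\LA\TC)/p\simeq(\LA\TC^\wedge)/p\simeq0$. So $\LA\TC$ is rational. As rationalization commutes with colimits, we conclude that $\LA\TC\simeq(\LA\TC)_{\bQ}\simeq\LA(\TC_{\bQ})$.
\end{proof}

\subsection{Complements}
The vanishing in characteristic $p$, which is the starting point in \cite{Elm}, is now a special case.

\begin{cor}
If $R$ is an animated $\bF_p$-algebra, then $\LA\TC^-$, $\LA\TP$ and $\LA\TC$ all vanish on $R$, with no completion.
\end{cor}

\begin{proof}
Each $\THH(R[\Delta^n])$ is a ring in which $p=0$, so it is complete, and so is $\TC^-(R[\Delta^n])$. Hence $(\LA\TC^-)(R)\simeq0$ by Theorem~\ref{thm:main}. The rings $(\LA\TP)(R)$ and $(\LA\TP^\wedge)(R)$ are algebras over it, so they vanish. The statement for $\TC$ follows from \ref{par:input}(3).
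\end{proof}

\subsubsection{The noncommutative setting}
Let $\mathcal{C}$ be a small idempotent-complete $\bZ$-linear stable $\infty$-category. Since $\TC$ is lax symmetric monoidal, $\TC^\wedge(\mathcal{C}\otimes_{\bZ}\mathrm{Perf}(\bZ[\Delta^\bullet]))$ is a simplicial module over $\TC^\wedge(\bZ[\Delta^\bullet])$. Its geometric realization is a module over $(\LA\TC^\wedge)(\bZ)\simeq0$, hence is zero. So the theorem also holds for $\TC$ as an invariant of $\bZ$-linear categories.

\subsubsection{Characteristic zero}
The completion cannot be dropped. On $\bQ$-algebras $\TC\simeq\HC^-$, and $(\LA\HC^-)(\bQ)\simeq\HP(\bQ)\not\simeq0$ by \cite[Theorem 4.1]{GW}. In our proof, the step that needs completion is Lemma~\ref{lem:circle}.

This example also shows why we keep track of paths. Filtering $BS^1$ by skeleta writes $\HC^-$ as a sequential limit of finite extensions of shifts of $\HH$. Each term is killed by $\LA$, but the limit is not, and so neither is the product of the terms. The tower of finite subgroups behaves better because each of its terms has a path.

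\end{document}
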